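\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\lp}{\lambda\mathbf{P2}}
\newcommand{\cc}{\mathbf{CC}}
\newcommand{\sol}{\mathbf{SOL}}
\newcommand{\hol}{\mathbf{HOL}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\zt}{\mathbf{Z}_2}
\newcommand{\tr}{\mathbf{Tr}}
\newcommand{\trm}{\mathbf{Tr}^{-}}
\newcommand{\trc}{\mathbf{Tr}^{c}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mul}{\mathsf{Mul}}
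\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Uns}{\mathsf{Uns}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\dne}{\mathsf{DNE}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\sem}[1]{[\![ #1 ]\!]}

\title{Incompleteness of the formulas-as-types embedding \\ of second-order predicate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The formulas-as-types embedding reads both the domain and the formulas of a predicate logic as types. It is complete for minimal first-order logic and $\lambda\mathbf{P}$, and incomplete for higher-order logic and the Calculus of Constructions. The case of second-order logic and $\lp$ was left open by Geuvers in 1993.

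We first settle this case in the negative. There is a second-order sentence which is inhabited in $\lp$, but is unprovable even in classical higher-order logic with extensionality and choice. We then determine exactly which second-order sentences $\lp$ proves: they are the consequences of a second-order theory of finite trees over the domain. They are not finitely axiomatizable over second-order logic. Both proofs use a translation into stable propositions which leaves the data untouched, as in Maietti and Sabelli's treatment of the Minimalist Foundation.

Finally, we obtain the corresponding descriptions for the classical version of $\lp$ and for the Calculus of Constructions.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between predicate logic and type theory, and more specifically the logic that results when sets and propositions are placed in one impredicative sort.

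Each system of Barendregt's cube comes with a logic that embeds into it \cite[Section 5.4]{Bar92}. The embedding turns domains and formulas alike into types of sort $*$. It is \emph{sound}: provable formulas become inhabited types. It is called \emph{complete} if the converse holds.

Completeness holds for minimal first-order logic and $\lambda\mathbf{P}$, by results of Berardi and of Barendsen and Geuvers. It fails for higher-order logic and the Calculus of Constructions $\cc$ \cite{CH88}, by counterexamples of Berardi and of Geuvers; see \cite{Bar92,Ber90,Geu93} for both facts. Those counterexamples use predicates \emph{on propositions} to detect that a domain has become a proposition, so they cannot be stated in second-order logic. Whether the embedding of second-order predicate logic into $\lp$ is complete was left open in \cite{Geu93,Geu95}, and we know of no later answer.

We show that it is not. Moreover, we identify what $\lp$ adds to second-order logic: it is the assumption that the finite trees over the domain form a further domain.

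We use a translation that resembles the way in which Maietti and Sabelli \cite{MS} interpret the classical Minimalist Foundation in the intuitionistic one. They replace the collection of propositions with that of the stable propositions, they keep the set constructors as they are, and they prove that equality needs no translation because it is already stable. This method suits $\lp$, whose polymorphic data types behave well in all respects but one: their constructors cannot be proved distinct. If we call a proposition stable when it follows from the collapse of the data types, then every equation is stable, and among stable propositions the constructors \emph{are} distinct. We develop the translation for this notion of stability together with the usual one given by double negation.

For the negative answer, we use the translation to bring the $\Pi^0_1$ theorems of classical second-order arithmetic into $\lp$. Such a theorem can be phrased as a statement about initial segments of the natural numbers lying in the domain, which may be finite. By G\"odel's second incompleteness theorem, pure logic cannot prove all these statements.

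For the exact description, we use the translation to build a model of the untyped $\lambda$-calculus out of trees which may be collapsed. Over it we interpret $\lp$ in such a way that a second-order sentence is realized precisely when it is true. The interpretation is an internal version of the polyset models of Stefanova and Geuvers \cite{SG96,Geu01}, which have recently been used for other non-derivability results in \cite{Geu26}.

As consequences, we show that finitely many axioms cannot axiomatize the second-order logic of $\lp$, that the embedding is complete over theories with pairing, and that $\lp$ with classical logic corresponds to the classical theory of trees. Finally, we extend the description to $\cc$.

\section{Brief recap of second-order logic and \texorpdfstring{$\lp$}{lambda P2}}

We fix a finite first-order signature $L$ with one sort $A$ and at least one constant $c$.

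The formulas of intuitionistic \emph{second-order logic} $\sol$ are generated from atoms $P(\vec t\,)$ and $X(\vec t\,)$ by $\varphi\imp\psi$, $\forall x\,\varphi$ and $\forall X\,\varphi$. Here $P$ is a predicate symbol and $X$ is a predicate variable of any arity, including zero. The rules are the introduction and elimination rules of natural deduction, and $\forall X$ may be instantiated with any formula. We use the same logic over signatures with a second sort. An \emph{$L$-sentence} is a closed second-order formula over $L$.

Intuitionistic \emph{higher-order logic} $\hol$ has a type of relations $(\tau_1,\dots,\tau_n)$ for all types $\tau_1,\dots,\tau_n$, with full comprehension and extensionality. We write $\hol^c$ for its extension with classical logic and the axiom of choice at all types. None of these logics has an axiom of infinity.

The calculus $\lp$ is the pure type system with axiom $*:\Box$ and rules $(*,*)$, $(\Box,*)$, $(*,\Box)$. Adding $(\Box,\Box)$ gives $\cc$. We use the following facts from \cite{Bar92,Geu93}. In both systems $\beta$-reduction is confluent and preserves typing, and the legal expressions other than $\Box$ divide into \emph{kinds}, \emph{constructors} and \emph{objects}. In $\lp$ they have the following forms, respectively.
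\begin{align*}
K &::= * \mid \Pi x{:}\sigma.K\\
\sigma,\tau &::= \alpha \mid \Pi x{:}\sigma.\tau \mid \Pi\alpha{:}K.\tau \mid \lambda x{:}\sigma.\tau \mid \tau M\\
M,N &::= x \mid \lambda x{:}\sigma.M \mid \lambda\alpha{:}K.M \mid MN \mid M\tau
\end{align*}
A \emph{type} is a constructor of kind $*$. The \emph{arity} of a constructor of kind $\Pi x_1{:}\sigma_1\dots\Pi x_n{:}\sigma_n.*$ is $n$; it is invariant under substitution and reduction.

Let $\Gamma_L$ be the context which declares $A:*$, then $f:A\to\dots\to A\to A$ for each function symbol, and $P:A\to\dots\to A\to *$ for each predicate symbol. A formula is read as a type by taking $\imp$ to be $\to$, $\forall x$ to be $\Pi x{:}A$, and $\forall X$ to be $\Pi X{:}A\to\dots\to A\to *$. For an $L$-sentence $\varphi$ we write
\[
\lp\vdash\varphi
\]
if $\Gamma_L\vdash M:\varphi$ is derivable in $\lp$ for some $M$, and likewise for $\cc$. Completeness of the embedding would mean that $\lp\vdash\varphi$ implies $\sol\vdash\varphi$.

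\subsection{Notation}

We put $\bot:\equiv\forall X\,X$ and $\neg\varphi:\equiv\varphi\imp\bot$, and we use the usual second-order definitions of $\top$, $\wedge$, $\vee$, $\Leftrightarrow$ and $\exists$. Equality is always Leibniz equality, $t=u:\equiv\forall X(X(t)\imp X(u))$. Implication associates to the right. Classical logic is obtained by assuming $\dne:\equiv\forall X(\neg\neg X\imp X)$.

The \emph{least predicate} closed under some positive clauses is defined as the intersection of all predicates closed under them. It provably satisfies the clauses, together with the corresponding induction and inversion principles.

We write $\pa$ for Peano arithmetic and $\zt$ for classical second-order arithmetic with full comprehension.

\section{Trees and the stable translation}

In this section we isolate the theory of trees that is available in $\lp$. We then show how to reason in it as if its constructors were distinct, or as if its logic were classical.

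\begin{definition}[Theories of trees]
Extend $L$ with a sort $T$ and with symbols $\nil:T$, $\leaf:A\to T$ and $\node:T\times T\to T$. Let
\[
\Delta:\equiv\forall u,v{:}T\;\,u=v .
\]
The second-order theory $\trm$ has the universal closures of the following axioms.
\begin{itemize}
\item[(T1)] $\leaf(x)=\leaf(y)$ implies $x=y$; and $\node(u,v)=\node(u',v')$ implies each of $u=u'$ and $v=v'$.
\item[(T2)] $X(\nil)\imp\forall x\,X(\leaf(x))\imp\forall u,v\,(X(u)\imp X(v)\imp X(\node(u,v)))\imp\forall u\,X(u)$.
\item[(T3)] Each of $\nil=\leaf(x)$, $\nil=\node(u,v)$ and $\leaf(x)=\node(u,v)$ implies $\Delta$.
\end{itemize}
The theory $\tr$ has $\bot$ in place of $\Delta$ in (T3); it is equivalent to $\trm+\neg\Delta$. Finally, $\trc$ is $\tr+\dne$.
\end{definition}

In $\tr$, the \emph{natural numbers} are the least predicate containing $0:\equiv\nil$ and closed under $n+1:\equiv\node(\nil,n)$. They satisfy Dedekind's axioms, so addition and multiplication are definable as functional relations. In this way $\trc$ interprets $\zt$.

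\subsection{Interpreting \texorpdfstring{$\trm$ into $\lp$}{trees into lambda P2}}

We use the standard polymorphic encoding of a term algebra \cite{BB85}, cut down to its inductive elements.

\begin{proposition}\label{trees}
For every $L$-sentence $\varphi$, if $\trm\vdash\varphi$ then $\lp\vdash\varphi$.
\end{proposition}
\begin{proof}
Omitting the annotations of abstractions, put
\begin{align*}
\Tree&:\equiv\Pi\gamma{:}*.\;\gamma\to(A\to\gamma)\to(\gamma\to\gamma\to\gamma)\to\gamma\\
\nil&:\equiv\lambda\gamma\,a\,b\,d.\;a\\
\leaf\,x&:\equiv\lambda\gamma\,a\,b\,d.\;b\,x\\
\node\,u\,v&:\equiv\lambda\gamma\,a\,b\,d.\;d\,(u\,\gamma\,a\,b\,d)\,(v\,\gamma\,a\,b\,d).
\end{align*}
Since $\Tree:*$, the calculus can quantify over predicates with arguments in $A$ and $\Tree$. Let $\Ind:\Tree\to *$ be the least predicate closed under the three constructors. Interpret $T$ by $\Tree$, and relativize the individual quantifiers of sort $T$ to $\Ind$. This preserves the rules of $\sol$ and does not change $L$-sentences. It remains to check the axioms.

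Axiom (T2) follows by induction on $\Ind$ for the predicate $\Ind(u)\wedge X(u)$.

For (T3), take any $s_1,s_2,s_3:\Tree$. The function
\[
u\mapsto u\,\Tree\,s_1\,(\lambda x.s_2)\,(\lambda y\,z.s_3)
\]
sends the three constructor forms to $s_1$, $s_2$, $s_3$, respectively. Hence an equation between two different forms makes any two trees equal.

For (T1), the function $u\mapsto u\,A\,c\,(\lambda x.x)\,(\lambda y\,z.y)$ sends $\leaf\,x$ to $x$, so $\leaf$ is injective. Next, using the polymorphic encoding of pairs, let
\[
g\,u:\equiv u\;(\Tree\times\Tree)\;\langle\nil,\nil\rangle\;(\lambda x.\langle\leaf\,x,\nil\rangle)\;
(\lambda p\,q.\langle\node\,(\pi_1p)\,(\pi_1q),\pi_1p\rangle).
\]
Induction on $\Ind(u)$ gives $\pi_1(g\,u)=u$. Moreover, $\pi_2(g(\node\,u\,v))$ is convertible to $\pi_1(g\,u)$. Thus $\node$ is injective in its first argument on inductive trees. For the second argument, replace the last occurrence of $\pi_1p$ with $\pi_1q$.
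\end{proof}

\subsection{The stable translation}

A \emph{modality} is a formula $jX$, whose only free variable is the propositional variable $X$, such that $\sol$ proves $X\imp jX$ and $(X\imp jY)\imp jX\imp jY$. A formula $\varphi$ is \emph{$j$-stable} if $j\varphi\imp\varphi$. For a predicate variable $X$ we put $\St(X):\equiv\forall\vec x\,(jX(\vec x)\imp X(\vec x))$. We need two modalities:
\[
\C X:\equiv\Delta\vee X\qquad\qquad \N X:\equiv\neg\neg X .
\]

\begin{definition}[Stable translation]
The translation $(-)^j$ leaves sorts and terms unchanged, and acts on formulas as follows.
\[
\begin{aligned}
X(\vec t\,)^j&:\equiv X(\vec t\,) &\qquad (\forall x\,\varphi)^j&:\equiv\forall x\,\varphi^j\\
P(\vec t\,)^j&:\equiv jP(\vec t\,) & (\forall X\,\varphi)^j&:\equiv\forall X(\St(X)\imp\varphi^j)\\
(\varphi\imp\psi)^j&:\equiv\varphi^j\imp\psi^j
\end{aligned}
\]
\end{definition}

The translation commutes with the substitution of terms for individual variables and of formulas for predicate variables.

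\begin{lemma}\label{stable}
The following are provable in $\sol$.
\begin{enumerate}
\item If the free predicate variables of $\varphi$ are $j$-stable, then so is $\varphi^j$.
\item $\bot^j\Leftrightarrow j\bot$ and $(t=u)^j\Leftrightarrow j(t=u)$.
\end{enumerate}
Moreover, in $\trm$ both sorts have $\C$-stable equality, so that $(t=u)^{\C}\Leftrightarrow t=u$.
\end{lemma}
\begin{proof}
Every formula $j\psi$ is stable. If $\psi$ is stable, then so is $\theta\imp\psi$, and stability is preserved by universal quantification. This gives point 1 by induction.

For point 2, instantiate $\bot^j$ with the stable proposition $j\bot$, and $(t=u)^j$ with the stable predicate $z\mapsto j(t=z)$. This gives the implications from left to right. Conversely, $\bot^j$ and $(t=u)^j$ are stable and follow from $\bot$ and $t=u$, respectively.

Finally, $\Delta$ implies every equation of sort $T$. By the injectivity of $\leaf$, it implies every equation of sort $A$ too.
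\end{proof}

\begin{theorem}[Validity of the translation]\label{transl}
Let $\varphi$ be a sentence in the language of trees.
\begin{enumerate}
\item If $\sol\vdash\varphi$, then $\sol\vdash\varphi^j$ for every modality $j$. Moreover, $\sol\vdash\dne^{\N}$.
\item If $\tr\vdash\varphi$, then $\trm\vdash\varphi^{\C}$.
\item If $\trc\vdash\varphi$, then $\tr\vdash\varphi^{\N}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For point 1, translate a derivation rule by rule, assuming $\St(X)$ for its free predicate variables. An elimination of $\forall X$ at $\psi$ becomes an elimination at $\psi^j$, which is stable by Lemma \ref{stable}. Any predicate variables left over at the end are instantiated with $j\bot$. Since $\bot^{\N}\Leftrightarrow\bot$, the sentence $\dne^{\N}$ says only that $\neg\neg X\imp X$ for $\N$-stable $X$.

For points 2 and 3 it now suffices to check the axioms of $\tr$. By Lemma \ref{stable}, an axiom $e\imp e'$ of (T1) becomes $je\imp je'$, which follows from it. The translation of (T2) is its restriction to stable predicates. An axiom $e\imp\bot$ of (T3) becomes $je\imp j\bot$, which follows from $e\imp j\bot$. For $j=\C$ the latter holds in $\trm$, and for $j=\N$ it holds in $\tr$.
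\end{proof}

\begin{remark}
The restriction to stable propositions, with the data kept fixed and equality proved stable, is the method of \cite[Section 4]{MS}. The negative translation of second-order logic is classical, see \cite{TvD88}. The modality $\C$ is the one behind Friedman's translation \cite{Fri78}, and translations along general modalities are studied in \cite{Acz01}.
\end{remark}

\section{Incompleteness of the embedding}

We rely on three standard facts about arithmetic; see \cite{HP93}.
\begin{itemize}
\item[(A1)] For every $\Pi^0_1$ sentence $\pi$ there is a polynomial equation such that $\pa$ proves that $\pi$ holds if and only if the equation has no solution in natural numbers.
\item[(A2)] For every first-order arithmetical sentence $\pi$, the theory $\zt$ proves $\pi\imp\Con(\pa+\pi)$, by means of its truth definition for first-order arithmetic.
\item[(A3)] If $\pa+\pi$ is consistent, then it does not prove $\Con(\pa+\pi)$.
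\end{itemize}

A \emph{system} is a finite list $E$ of equations of the forms $x=1$, $x+y=z$ and $x\cdot y=z$ between variables, with at least one equation of the first form. Let $\Uns(E)$ be the arithmetical sentence saying that $E$ has no solution. By naming subterms with new variables, we can replace the polynomial equation in (A1) with a system.

We express $\Uns(E)$ by a sentence of pure logic, in which the successor is a relation that need not be total.

\begin{definition}\label{phiE}
Let $S$ be a binary predicate variable on $A$. Define successively $\Num$, $\Add$ and $\Mul$ as the least predicates on $A$ closed under the following clauses.
\[
\begin{array}{ll}
\Num(c) & \Num(x)\imp S(x,x')\imp\Num(x')\\[2pt]
\Add(x,c,x) & \Add(x,y,z)\imp S(y,y')\imp S(z,z')\imp\Add(x,y',z')\\[2pt]
\Mul(x,c,c) & \Mul(x,y,z)\imp S(y,y')\imp\Add(z,x,z')\imp\Mul(x,y',z')
\end{array}
\]
For an equation $e$ of one of the three forms above, let $e^S$ be $S(c,x)$, $\Add(x,y,z)$ or $\Mul(x,y,z)$, respectively. Put
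\[
H_1:\equiv\forall x\,\neg S(x,c)\qquad H_2:\equiv\forall x,y,z\,(S(x,z)\imp S(y,z)\imp x=y).
\]
For a system $E=e_1,\dots,e_l$ in the variables $x_1,\dots,x_k$, let $\varphi_E$ be the sentence
\[
\forall S\,\forall\vec x\,\bigl(H_1\imp H_2\imp\Num(x_1)\imp\dots\imp\Num(x_k)\imp e_1^S\imp\dots\imp e_l^S\imp\bot\bigr).
\]
\end{definition}

The only non-logical symbol of $\varphi_E$ is $c$.

\begin{proposition}\label{provable}
If $\zt\vdash\Uns(E)$, then $\lp\vdash\varphi_E$.
\end{proposition}
\begin{proof}
\emph{We first prove $\varphi_E$ in $\trc$.} Assume its premises. Let $\Rep$ be the least relation between $A$ and the natural numbers such that $\Rep(c,0)$ and
\[
\Rep(x,n)\imp S(x,x')\imp\Rep(x',n+1).
\]

We claim that $\Rep(x,n)$ and $\Rep(x,m)$ imply $n=m$. Use induction on the first hypothesis and inversion on the second. By $H_1$, it is impossible that one comes from the base clause and the other from the successor clause. If both come from the base clause, then $n=m=0$. If both come from the successor clause, then the two predecessors of $x$ are equal by $H_2$, and the inductive hypothesis applies.

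Induction on $\Num$, $\Add$ and $\Mul$ now gives
\begin{align}
\Num(x)&\imp\exists n\,\Rep(x,n)\label{rnum}\\
\Add(x,y,z)&\imp\exists m\,\bigl(\Rep(y,m)\wedge\forall n\,(\Rep(x,n)\imp\Rep(z,n+m))\bigr)\label{radd}\\
\Mul(x,y,z)&\imp\exists m\,\bigl(\Rep(y,m)\wedge\forall n\,(\Rep(x,n)\imp\Rep(z,n\cdot m))\bigr).\label{rmul}
\end{align}
The base cases take the witness $0$, and the steps increase the witness by one. Only the step of (\ref{rmul}) needs the claim. There, given $\Rep(x,n)$, we have $\Rep(z,n\cdot m)$ by the inductive hypothesis. Applying (\ref{radd}) to $\Add(z,x,z')$ gives $n'$ with $\Rep(x,n')$ and $\Rep(z',n\cdot m+n')$, and $n'=n$ by the claim.

By (\ref{rnum}), each $x_i$ is related to a number $n_i$, which is unique. By (\ref{radd}), (\ref{rmul}) and the clauses of $\Rep$, these numbers solve $E$. This contradicts $\Uns(E)$, which holds because $\trc$ interprets $\zt$.

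\emph{We now prove $\varphi_E$ in $\trm$.} Assume its premises for some $S$ and $\vec x$. One of them is $S(c,x_i)$. If $\Delta$ held, we would have $x_i=c$ and so $S(c,c)$, against $H_1$. Hence $\neg\Delta$, and all theorems of $\tr$ are available. In particular $\varphi_E^{\N}$ holds, by Theorem \ref{transl}.

Instantiate $\varphi_E^{\N}$ with the stable relation $S':\equiv\neg\neg S$ and with $\vec x$. By Lemma \ref{stable}, its first two premises amount to
\[
\forall x\,\neg S'(x,c)\qquad\text{and}\qquad\forall x,y,z\,(S'(x,z)\imp S'(y,z)\imp\neg\neg\,x=y),
\]
which follow from $H_1$ and $H_2$. The clauses of Definition \ref{phiE} are theorems of $\sol$. So, by Theorem \ref{transl}, the translated predicates $\Num^{\N}$, $\Add^{\N}$, $\Mul^{\N}$ satisfy them with $S'$ in place of $S$. Since $S\subseteq S'$, induction gives $\Num\subseteq\Num^{\N}$ and $\Add\subseteq\Add^{\N}$, and then $\Mul\subseteq\Mul^{\N}$. Thus all the premises of $\varphi_E^{\N}$ hold. We obtain $\bot^{\N}$, and hence $\bot$.

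We conclude by Proposition \ref{trees}.
\end{proof}

To see that $\varphi_E$ can be unprovable in logic, we evaluate it in finite structures. Let $\mathcal{M}_m$ be the $L$-structure on $\{0,\dots,m\}$ in which all function symbols, including $c$, take the value $0$ and all predicate symbols are empty. For a sentence $\varphi$ of higher-order logic over $L$, let $\Fin(\varphi)$ be the first-order arithmetical sentence saying that $\varphi$ holds in the full type structure over $\mathcal{M}_m$ for every $m$. It is obtained by coding finite relations as numbers.

\begin{lemma}\label{finite}
\begin{enumerate}
\item If $\hol^c\vdash\varphi$, then $\pa\vdash\Fin(\varphi)$.
\item $\pa\vdash\Fin(\varphi_E)\imp\Uns(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A derivation mentions finitely many types. For each of them, $\pa$ proves that its elements over $\mathcal{M}_m$ form a coded finite set. Comprehension holds because $\pa$ proves that definable subsets of finite sets have codes. Extensionality holds for the usual binary coding, and choice holds by taking least codes. So the derivation translates line by line into $\pa$, with $m$ as a parameter.

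For point 2, argue in $\pa$. Given a solution $\vec n$ of $E$, take $m\geq\max\vec n$, and let $S$ be the successor relation restricted to $\{0,\dots,m\}$. Then $H_1$ and $H_2$ hold in $\mathcal{M}_m$, and every element satisfies $\Num$. For $x,y,z\leq m$, induction on $y$ shows that $x+y=z$ implies $\Add(x,y,z)$, and then that $x\cdot y=z$ implies $\Mul(x,y,z)$. Hence $S$ and $\vec n$ refute $\varphi_E$ in $\mathcal{M}_m$.
\end{proof}

\begin{theorem}[Incompleteness]\label{incomplete}
There is a second-order sentence $\varphi$, whose only non-logical symbol is $c$, such that $\lp\vdash\varphi$ and $\hol^c\nvdash\varphi$. In particular, the formulas-as-types embedding of second-order predicate logic into $\lp$ is not complete.
\end{theorem}
\begin{proof}
By (A1), choose $E$ with $\pa\vdash\Uns(E)\Leftrightarrow\Con(\pa)$. By (A2) and Proposition \ref{provable}, we have $\lp\vdash\varphi_E$. If $\hol^c\vdash\varphi_E$, then $\pa\vdash\Con(\pa)$ by Lemma \ref{finite}, contradicting (A3).
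\end{proof}

\begin{remark}
It has long been known that polymorphic numerals yield arithmetic once they are assumed to be distinct; see for example \cite{Coq90}. The point of Theorem \ref{incomplete} is that two distinct individuals supply that assumption, and that the resulting strength shows in sentences about the original domain alone.
\end{remark}

\section{Completeness relative to trees}\label{complete}

We now prove the converse of Proposition \ref{trees}. We interpret objects as untyped $\lambda$-terms and types as sets of such terms. Every inhabited type will contain one fixed term, so that a formula is realized as soon as it is true.

\subsection{Untyped terms over the domain}

Using the numerals $0,1,2,\dots$ of sort $T$ as tags, put
\[
\mathsf{var}(n):\equiv\node(0,n)\qquad u\cdot v:\equiv\node(1,\node(u,v))\qquad\mathsf{lam}(u):\equiv\node(2,u).
\]
From now on the dot denotes this operation, which associates to the left. If $f$ is the $i$-th function symbol of positive arity, put $\widehat f:\equiv\node(3,i)$. If $f$ is a constant, put $\widehat f:\equiv\leaf(f)$.

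For a pure untyped $\lambda$-term $M$, let $\code{M}$ be the term of sort $T$ obtained by writing the bound variables of $M$ as de Bruijn indices and keeping its free variables as variables of sort $T$. Then $\code{M[N/x]}$ and $\code{M}[\code{N}/x]$ are the same expression.

\begin{proposition}\label{model}
There are formulas $D(u)$ and $u\approx v$ such that $\trm$ proves the following for all pure $\lambda$-terms $M$ and $N$. Variables of sort $T$ are understood to range over $D$.
\begin{enumerate}
\item $D(\leaf(x))$, $D(\widehat f\,)$ and $D(\code{M})$.
\item The relation $\approx$ is an equivalence relation on $D$, and $\code{M}$ respects it in each free variable.
\item $\code{M}\approx\code{N}$, whenever $M$ and $N$ are $\beta$-convertible.
\item $\leaf(x)\cdot u\approx\leaf(x)$ and $\widehat f\cdot\leaf(x_1)\cdots\leaf(x_n)\approx\leaf(f(\vec x))$.
\item $\leaf(x)\approx\leaf(y)\imp x=y$.
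\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to find such formulas for $\tr$. Indeed, each statement is built from $D$, $\approx$ and equality using implication and individual universal quantifiers. By Theorem \ref{transl} and the stability of equality in Lemma \ref{stable}, the theory $\trm$ then proves the same statements for $D^{\C}$ and $\approx^{\C}$.

So we work in $\tr$. Let the \emph{terms} be the least predicate which contains the indices $\mathsf{var}(n)$, the \emph{atoms} $\leaf(x)$ and the symbols $\widehat f$ of positive arity, and which is closed under application and $\mathsf{lam}$. These five forms are injective and mutually exclusive. Hence we can decide the form of a term, and we can define functional relations by structural recursion. Define shifting and substitution $u[v]$ as usual, with atoms and symbols treated as constants. Let $D(u)$ say that $u$ is a term with no free index.

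Parallel reduction $\rhd$ is the least relation on terms which relates each index, atom and symbol to itself, is compatible with application and $\mathsf{lam}$, and satisfies
\begin{gather*}
u\rhd u'\imp v\rhd v'\imp\mathsf{lam}(u)\cdot v\rhd u'[v']\\
\leaf(x)\cdot v\rhd\leaf(x)\qquad\qquad
\widehat f\cdot\leaf(x_1)\cdots\leaf(x_n)\rhd\leaf(f(\vec x)),
\end{gather*}
where $n\geq1$ is the arity of $f$. Let $\approx$ be the equivalence relation that it generates. Points 1, 2 and 4 are immediate. Shifting and substitution fix the elements of $D$, so a $\beta$-step from $M$ to $N$ gives $\code{M}\rhd\code{N}$. Point 3 follows by passing to a common reduct.

For point 5 we follow Takahashi's proof of confluence \cite{Tak95}. The usual inductions show that $\rhd$ is preserved by shifting, and that $u\rhd u'$ and $v\rhd v'$ imply $u[v]\rhd u'[v']$. They extend to the two new rules because the instances of those rules are closed under shifting and substitution. The three kinds of redex are mutually exclusive and are recognized by their form. So we can define $u^{*}$ by
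\begin{gather*}
(\mathsf{lam}(u)\cdot v)^{*}=u^{*}[v^{*}]\qquad(\leaf(x)\cdot v)^{*}=\leaf(x)\\
(\widehat f\cdot\leaf(x_1)\cdots\leaf(x_n))^{*}=\leaf(f(\vec x)),
\end{gather*}
and by commuting with the constructors on terms that are not redexes.

We show by induction on $u$ that $u\rhd w$ implies $w\rhd u^{*}$.
\begin{itemize}
\item If $u$ is not a redex, use the inductive hypothesis and compatibility.
\item If $u$ is $\mathsf{lam}(u_1)\cdot u_2$, then $w$ is $\mathsf{lam}(w_1)\cdot w_2$ or $w_1[w_2]$, with $u_i\rhd w_i$. Thus $w_i\rhd u_i^{*}$, and in both cases $w\rhd u_1^{*}[u_2^{*}]$.
\item If $u$ is $\leaf(x)\cdot v$, then $w$ is $\leaf(x)\cdot v'$ or $\leaf(x)$, and both reduce to $\leaf(x)$.
\item If $u$ is a redex of the third kind, then none of its proper subterms is a redex. So $w$ is $u$ or $u^{*}$, and both reduce to $u^{*}$.
\end{itemize}
Thus $\rhd$ has the diamond property, and terms related by $\approx$ have a common reduct. An atom reduces only to itself, so point 5 follows from (T1). The argument never decides whether two atoms are equal, and it is intuitionistic throughout.
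\end{proof}

For the rest of this section we work in $\trm$, and all variables of sort $T$ range over $D$. We put $\star:\equiv\leaf(c)$, so that $\star\cdot u\approx\star$.

\subsection{Interpreting \texorpdfstring{$\lp$ into $\trm$}{lambda P2 into trees}}

A predicate $\alpha(\vec u,w)$ on $D$ is \emph{admissible}, written $\Adm(\alpha)$, if it respects $\approx$ in all its arguments and satisfies
\[
\alpha(\vec u,w)\imp\alpha(\vec u,\star).
\]

\begin{definition}[Interpretation]\label{interp}
The erasure of an object is the pure $\lambda$-term given by
\begin{gather*}
|x|:\equiv x\qquad|\lambda x{:}\sigma.M|:\equiv\lambda x.|M|\qquad|MN|:\equiv|M|\,|N|\\
|\lambda\alpha{:}K.M|:\equiv|M|\qquad|M\tau|:\equiv|M| .
\end{gather*}
We abbreviate $\code{|M|}$ to $\code{M}$. We regard an object variable as a variable of sort $T$, and a constructor variable of arity $n$ as a predicate variable with $n+1$ arguments of sort $T$. To a legal constructor $\tau$ of arity $n$ we assign a formula $\sem{\tau}(u_1,\dots,u_n,w)$.
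\begin{align*}
\sem{\alpha}(\vec u,w)&:\equiv\alpha(\vec u,w)\\
\sem{\Pi x{:}\sigma.\tau}(w)&:\equiv\forall x\,(\sem{\sigma}(x)\imp\sem{\tau}(w\cdot x))\\
\sem{\Pi\alpha{:}K.\tau}(w)&:\equiv\forall\alpha\,(\Adm(\alpha)\imp\sem{\tau}(w))\\
\sem{\lambda x{:}\sigma.\tau}(v,\vec u,w)&:\equiv\sem{\tau}(\vec u,w)[v/x]\\
\sem{\tau M}(\vec u,w)&:\equiv\sem{\tau}(\code{M},\vec u,w)
\end{align*}
For a context $\Gamma$, the list of assumptions $\sem{\Gamma}$ contains $\Adm(\alpha)$ for each declaration $\alpha:K$, and $\sem{\sigma}(x)$ for each declaration $x:\sigma$.
\end{definition}

\begin{lemma}[Substitution]\label{subst}
$\sem{\tau[M/x]}\equiv\sem{\tau}[\code{M}/x]$ and $\sem{\tau[\rho/\alpha]}\equiv\sem{\tau}[\sem{\rho}/\alpha]$.
\end{lemma}
\begin{proof}
By induction on $\tau$, using $|N[M/x]|\equiv|N|[|M|/x]$ and $|N[\rho/\alpha]|\equiv|N|$.
\end{proof}

\begin{lemma}\label{adm}
Assuming that the free constructor variables are admissible, $\trm$ proves the following.
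\begin{enumerate}
\item $\sem{\tau}$ is admissible, and respects $\approx$ in its free object variables.
\item $\sem{\tau}$ and $\sem{\tau'}$ are equivalent, whenever $\tau$ and $\tau'$ are convertible constructors that are legal in the same context.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove point 1 by induction on $\tau$. Invariance under $\approx$ is proved for the arguments and the free variables together, and it follows in each clause from points 1 and 2 of Proposition \ref{model}. For the condition on $\star$, suppose $\sem{\Pi x{:}\sigma.\tau}(w)$ and $\sem{\sigma}(x)$. Then $\sem{\tau}(w\cdot x)$, so $\sem{\tau}(\star)$ by the inductive hypothesis. Since $\star\cdot x\approx\star$, we get $\sem{\tau}(\star\cdot x)$, as required. In the other clauses the condition is inherited directly.

For point 2, by confluence and subject reduction it suffices to consider one reduction step. Contracting a constructor redex $(\lambda x{:}\sigma.\rho)M$ does not change the interpretation, by Lemma \ref{subst}. Neither does a step inside a kind or inside the annotation of an abstraction. A step inside an object argument replaces its erasure with a $\beta$-convertible term, and we conclude by point 1 and by point 3 of Proposition \ref{model}.
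\end{proof}

\begin{theorem}[Validity of the interpretation]\label{valid}
If $\lp$ derives $\Gamma\vdash M:\sigma$ and $\sigma$ is a type, then $\trm$ derives $\sem{\sigma}(\code{M})$ from $\sem{\Gamma}$.
\end{theorem}
\begin{proof}
By induction on the derivation. The rules for variables and weakening are immediate, and the conversion rule is point 2 of Lemma \ref{adm}.

For $\lambda x{:}\sigma.M:\Pi x{:}\sigma.\tau$, assume $\sem{\sigma}(x)$. The inductive hypothesis gives $\sem{\tau}(\code{M})$. Since $\code{\lambda x{:}\sigma.M}\cdot x\approx\code{M}$, we conclude by admissibility.

For $MN:\tau[N/x]$, instantiate the inductive hypothesis for $M$ at $\code{N}$, and use the one for $N$ together with Lemma \ref{subst}.

For $\lambda\alpha{:}K.M:\Pi\alpha{:}K.\tau$, discharge $\Adm(\alpha)$ and generalize over $\alpha$.

For $M\rho:\tau[\rho/\alpha]$, instantiate $\alpha$ with $\sem{\rho}$, which is admissible by Lemma \ref{adm}, and use Lemma \ref{subst}.
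\end{proof}

\subsection{Realizability and truth}

We pass between predicates $X$ on $A$ and admissible predicates $\alpha$ as follows, where $\leaf$ and $\approx$ act componentwise on tuples.
\[
X^{+}(\vec u,w):\equiv\exists\vec x\,(\vec u\approx\leaf(\vec x)\wedge X(\vec x))
\qquad
\alpha^{-}(\vec x):\equiv\alpha(\leaf(\vec x),\star)
\]
The predicate $X^{+}$ is admissible, and point 5 of Proposition \ref{model} gives
\begin{equation}\label{retract}
(X^{+})^{-}(\vec x)\Leftrightarrow X(\vec x).
\end{equation}

We now fix the values of the variables declared in $\Gamma_L$. For $A$ we substitute the predicate $w\mapsto\exists x\,(w\approx\leaf(x))$, for each $f$ the term $\widehat f$, and for each $P$ the predicate $P^{+}$. The first is admissible because $\star$ is an atom. The assumption for $f$ follows from points 2 and 4 of Proposition \ref{model}. So all the assumptions $\sem{\Gamma_L}$ become theorems of $\trm$.

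\begin{lemma}\label{truth}
Let $\varphi(\vec x,\vec X)$ be a second-order formula over $L$. Then $\trm$ proves, for all $\vec x$ in $A$ and all admissible $\vec\alpha$,
\[
\sem{\varphi}(\star)\,[\leaf(\vec x)/\vec x,\ \vec\alpha/\vec X]\;\Leftrightarrow\;\varphi(\vec x,\vec\alpha^{\,-}).
\]
\end{lemma}
\begin{proof}
By induction on $\varphi$. We leave the substitution implicit.

For every $L$-term $t$ we have $\code{t}\approx\leaf(t)$, by points 2 and 4 of Proposition \ref{model}. Hence $\sem{X(\vec t\,)}(\star)$ is equivalent to $\alpha^{-}(\vec t\,)$. For a predicate symbol, use (\ref{retract}) in addition.

The formula $\sem{\varphi\imp\psi}(\star)$ is $\forall w\,(\sem{\varphi}(w)\imp\sem{\psi}(\star\cdot w))$. We have $\star\cdot w\approx\star$, and by admissibility $\sem{\varphi}$ holds of some $w$ exactly when it holds of $\star$. So the formula is equivalent to $\sem{\varphi}(\star)\imp\sem{\psi}(\star)$, and the inductive hypothesis applies.

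The formula $\sem{\forall y\,\varphi}(\star)$ says that $\sem{\varphi}(\star\cdot u)[u/y]$ holds for every $u$ which is equivalent to an atom. By Lemma \ref{adm}, this is the same as saying that $\sem{\varphi}(\star)[\leaf(y)/y]$ holds for every $y$ in $A$. Again the inductive hypothesis applies.

Finally, by the inductive hypothesis, $\sem{\forall Y\varphi}(\star)$ says that $\varphi[\alpha^{-}/Y]$ holds for every admissible $\alpha$. This follows from $\forall Y\varphi$ by instantiation. Conversely, it implies $\forall Y\varphi$ by taking $\alpha:\equiv Y^{+}$ and using (\ref{retract}).
\end{proof}

\begin{theorem}[Completeness relative to trees]\label{main}
For every $L$-sentence $\varphi$,
\[
\lp\vdash\varphi\qquad\text{if and only if}\qquad\trm\vdash\varphi .
\]
\end{theorem}
\begin{proof}
One direction is Proposition \ref{trees}. For the other, let $\Gamma_L\vdash M:\varphi$. By Theorem \ref{valid}, the theory $\trm$ proves $\sem{\varphi}(\code{M})$. It then proves $\sem{\varphi}(\star)$ by Lemma \ref{adm}, and $\varphi$ by Lemma \ref{truth}.
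\end{proof}

\begin{remark}
Interpreting types as sets of untyped terms, and using constants that absorb their arguments, are both ideas from the work on polyset models \cite{SG96,Geu01}. Here the model is built over an arbitrary domain, inside a theory that $\lp$ itself interprets. The stable translation is what makes this possible without assuming that the domain has two distinct elements.
\end{remark}

\section{Consequences for \texorpdfstring{$\lp$}{lambda P2} and its classical version}

We first show that the gap found in Theorem \ref{incomplete} cannot be filled by finitely many sentences.

\begin{corollary}\label{nonfinite}
\begin{enumerate}
\item For every system $E$, we have $\lp\vdash\varphi_E$ if and only if $\zt\vdash\Uns(E)$.
\item For every $L$-sentence $\theta$ with $\lp\vdash\theta$, there is an $L$-sentence $\varphi$ with $\lp\vdash\varphi$ and $\hol^c\nvdash\theta\imp\varphi$.
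\end{enumerate}
\end{corollary}
\begin{proof}
The theory $\zt$ interprets $\trc$ with a parameter $m$: take $\mathcal{M}_m$ for the domain, numerical codes for the trees, and sets for the predicates. Every relation on $\{0,\dots,m\}$ has a numerical code, so an $L$-sentence gets the same meaning as in the definition of $\Fin$. By Theorem \ref{main}, therefore, $\lp\vdash\theta$ implies $\zt\vdash\Fin(\theta)$. Point 1 follows from this, Lemma \ref{finite} and Proposition \ref{provable}.

For point 2, let $\pi:\equiv\Fin(\theta)$. This sentence is provable in $\zt$, and so it is true. Choose $E$ with $\pa\vdash\Uns(E)\Leftrightarrow\Con(\pa+\pi)$. By (A2) and point 1, $\lp\vdash\varphi_E$. If $\hol^c\vdash\theta\imp\varphi_E$, then Lemma \ref{finite} gives $\pa+\pi\vdash\Uns(E)$, contradicting (A3).
\end{proof}

On the other hand, the gap disappears when the domain has room for its own trees. Say that a set $U$ of $L$-sentences \emph{has pairing} if there are a term $\langle x,y\rangle$ and a closed term $c'$ such that $U$ proves in $\sol$ both $\neg\,c=c'$ and
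\[
\langle x,y\rangle=\langle x',y'\rangle\imp x=x'\wedge y=y' .
\]

\begin{corollary}[Conservativity]\label{pairing}
If $U$ has pairing, then an $L$-sentence follows from $U$ in $\lp$ if and only if it follows from $U$ in $\sol$.
\end{corollary}
\begin{proof}
Define
\[
\nil:\equiv\langle\langle c,c\rangle,c\rangle\qquad
\leaf(x):\equiv\langle\langle c,c'\rangle,x\rangle\qquad
\node(u,v):\equiv\langle\langle c',c\rangle,\langle u,v\rangle\rangle,
\]
and let $T$ be the least predicate on $A$ closed under these operations. This interprets $\tr$ in $U$ without changing $L$-sentences. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Corollary \ref{pairing} applies to second-order arithmetic, with $\langle x,y\rangle:\equiv(x+y)^2+x$. Conservativity results for impredicative type theories over arithmetic are known, see \cite{OvdB24} and the references there, and we claim no novelty for that instance. In that setting an infinite domain is given from the start, which hides the phenomenon of Theorem \ref{incomplete}.
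\end{remark}

We turn to classical logic. In $\lp$ the assumption $\dne$ applies to all types, including $A$ and $\Tree$. Nevertheless, it has only the expected effect on second-order sentences.

\begin{corollary}\label{classical}
For every $L$-sentence $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\lp\vdash\dne\imp\varphi$;
\item $\trc\vdash\varphi$;
\item $\lp\vdash\varphi^{\N}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Point 1 implies point 2 by Theorem \ref{main}. Point 3 implies point 1 because $\varphi^{\N}\Leftrightarrow\varphi$ under $\dne$.

Assume point 2. By Theorem \ref{transl}, $\trm\vdash\neg\Delta\imp\varphi^{\N}$. Every $L$-structure extends to a standard model of $\trc$, so $\varphi$ is true in all one-element structures. Let $O:\equiv\forall x,y{:}A\;x=y$. Under $\dne$ and $O$, every term can be replaced with $c$, individual quantifiers can be dropped, and $\forall X\psi$ is equivalent to $\psi[\top/X]\wedge\psi[\bot/X]$. This reduces $\varphi$ to a propositional combination of the atoms $P(c,\dots,c)$, which must be a tautology. Hence $\sol\vdash\dne\imp O\imp\varphi$.

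By Theorem \ref{transl} we get $\sol\vdash O^{\N}\imp\varphi^{\N}$. Since $\Delta$ implies $O^{\N}$, we have $\trm\vdash\Delta\imp\varphi^{\N}$. The two cases together give $\neg\neg\varphi^{\N}$, and $\varphi^{\N}$ is stable. Point 3 follows by Proposition \ref{trees}.
\end{proof}

\section{The second-order logic of the Calculus of Constructions}

The calculus $\cc$ has, in addition to the expressions of $\lp$, kinds $\Pi\alpha{:}K.K'$ and constructors $\lambda\alpha{:}K.\tau$ and $\tau\rho$. Its objects have the same forms as before. Theorem \ref{incomplete} shows that $\cc$ already fails to be conservative over higher-order logic for second-order sentences. For these sentences, trees are again the whole difference.

\begin{theorem}\label{coc}
For every $L$-sentence $\varphi$, we have $\cc\vdash\varphi$ if and only if $\hol+\trm\vdash\varphi$.
\end{theorem}
\begin{proof}
From right to left, we combine Proposition \ref{trees} with Gandy's elimination of extensionality \cite{Gan56}. Define in $\cc$ a partial equivalence relation $\sim$ at each type of $\hol$. On $A$ it is equality, and on $\Tree$ it is equality restricted to $\Ind$. On relations, $X\sim Y$ means that $\vec a\sim\vec b$ implies $X(\vec a)\Leftrightarrow Y(\vec b)$. Relativize all quantifiers to the elements related to themselves.

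By induction, every relativized formula respects $\sim$, so comprehension is preserved. Leibniz equality becomes equivalent to $\sim$, so extensionality holds. Every predicate of individuals is related to itself. Hence on second-order formulas this interpretation is equivalent to that of Proposition \ref{trees}, which validates $\trm$ and fixes $\varphi$.

From left to right, work in $\hol+\trm$. There we can form the quotient $Q:\equiv D/{\approx}$, and function spaces as sets of functional relations. By Proposition \ref{model}, each $\code{M}$ is an operation on $Q$. To each kind assign a set:
\begin{gather*}
V(*):\equiv\{X\subseteq Q\mid\forall w\,(w\in X\imp\star\in X)\}\\
V(\Pi x{:}\sigma.K):\equiv V(K)^{Q}\qquad\qquad V(\Pi\alpha{:}K.K'):\equiv V(K')^{V(K)}.
\end{gather*}
The set $V(K)$ depends only on the shape of $K$, so it is invariant under substitution and conversion. Given values for its free variables, a constructor of kind $K$ denotes the following element of $V(K)$.
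\begin{gather*}
\sem{\alpha}:\equiv\alpha\qquad
\sem{\Pi x{:}\sigma.\tau}:\equiv\{w\in Q\mid\forall x\in\sem{\sigma}\;\,w\cdot x\in\sem{\tau}\}\\
\sem{\Pi\alpha{:}K.\tau}:\equiv\{w\in Q\mid\forall\alpha\in V(K)\;\,w\in\sem{\tau}\}\\
\sem{\lambda x{:}\sigma.\tau}:\equiv(x\in Q\mapsto\sem{\tau})\qquad\sem{\tau M}:\equiv\sem{\tau}(\code{M})\\
\sem{\lambda\alpha{:}K.\tau}:\equiv(\alpha\in V(K)\mapsto\sem{\tau})\qquad\sem{\tau\rho}:\equiv\sem{\tau}(\sem{\rho})
\end{gather*}
The two products belong to $V(*)$ by the argument of Lemma \ref{adm}. Lemma \ref{subst} holds, as an equality of values, by the same induction. Invariance under conversion has one new case, the redex $(\lambda\alpha{:}K.\tau)\rho$, which follows from substitution. The typing rules for objects are those treated in Theorem \ref{valid}, and its proof applies with $\alpha\in V(K)$ in place of $\Adm(\alpha)$.

For a kind $K$ of $\lp$, the elements of $V(K)$ correspond to the admissible predicates, and the clauses above agree with Definition \ref{interp}. So Lemma \ref{truth} applies to $\varphi$, and we conclude as in Theorem \ref{main}.
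\end{proof}

It follows that no counterexample is first-order, even when all the connectives are allowed.

\begin{corollary}
Let $\varphi$ be a first-order sentence over $L$, with $\bot$, $\wedge$, $\vee$, $\exists$ and equality read through their second-order definitions. If $\cc\vdash\varphi$, then $\varphi$ is provable in intuitionistic first-order logic with equality.
\end{corollary}
\begin{proof}
Otherwise $\varphi$ fails in a Kripke model. Dividing each domain by its equality, we regard this model as an $L$-structure in a presheaf topos. A topos is a model of $\hol$ in which the second-order definitions have their usual meaning \cite{LS86}. The presheaf of finite trees, formed separately at each node, satisfies $\tr$. So $\hol+\trm\nvdash\varphi$, and Theorem \ref{coc} applies.
\end{proof}

\section{Conclusions}

We have answered Geuvers' question by showing that the formulas-as-types embedding of second-order predicate logic into $\lp$ is not complete. The reason differs from the one known at higher orders. Two distinct individuals force the polymorphic data types to be infinite, and $\lp$ then proves facts about finite structures that pure logic cannot prove.

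We have also shown that nothing else is added. The second-order sentences provable in $\lp$, in its classical version, and in $\cc$ are exactly those provable from the theory of trees in the corresponding logic.

The counterexample applies equally to many-sorted logic and to logic with possibly empty domains. The exact descriptions were proved for one sort with a constant, which provides the common element $\star$ of all inhabited types. We leave open the corresponding description for domains that are not known to be inhabited.

\begin{thebibliography}{99}

\bibitem{Acz01}
P.~Aczel.
\newblock The Russell--Prawitz modality.
\newblock {\em Mathematical Structures in Computer Science}, 11(4):541--554, 2001.

\bibitem{Bar92}
H.~Barendregt.
\newblock Lambda calculi with types.
\newblock In {\em Handbook of Logic in Computer Science}, volume~2, pages 117--309. Oxford University Press, 1992.

\bibitem{Ber90}
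S.~Berardi.
\newblock {\em Type Dependence and Constructive Mathematics}.
\newblock PhD thesis, University of Turin, 1990.

\bibitem{BB85}
C.~B\"ohm and A.~Berarducci.
\newblock Automatic synthesis of typed $\Lambda$-programs on term algebras.
\newblock {\em Theoretical Computer Science}, 39:135--154, 1985.

\bibitem{Coq90}
T.~Coquand.
\newblock Metamathematical investigations of a calculus of constructions.
\newblock In P.~Odifreddi, editor, {\em Logic and Computer Science}. Academic Press, 1990.

\bibitem{CH88}
T.~Coquand and G.~Huet.
\newblock The calculus of constructions.
\newblock {\em Information and Computation}, 76(2--3):95--120, 1988.

\bibitem{Fri78}
H.~Friedman.
\newblock Classically and intuitionistically provably recursive functions.
\newblock In {\em Higher Set Theory}, Lecture Notes in Mathematics 669, pages 21--27. Springer, 1978.

\bibitem{Gan56}
R.~O. Gandy.
\newblock On the axiom of extensionality, Part I.
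\newblock {\em Journal of Symbolic Logic}, 21(1):36--48, 1956.

\bibitem{Geu93}
H.~Geuvers.
\newblock {\em Logics and Type Systems}.
\newblock PhD thesis, University of Nijmegen, 1993.

\bibitem{Geu95}
H.~Geuvers.
\newblock The Calculus of Constructions and higher order logic.
\newblock In Ph.~de Groote, editor, {\em The Curry--Howard Isomorphism}, Cahiers du Centre de Logique 8. Academia, 1995.

\bibitem{Geu01}
H.~Geuvers.
\newblock Induction is not derivable in second order dependent type theory.
\newblock In {\em Typed Lambda Calculi and Applications}, Lecture Notes in Computer Science 2044, pages 166--181. Springer, 2001.

\bibitem{Geu26}
H.~Geuvers.
\newblock Non-derivability results in polymorphic dependent type theory.
\newblock arXiv:2603.04014, 2026.

\bibitem{HP93}
P.~H\'ajek and P.~Pudl\'ak.
\newblock {\em Metamathematics of First-Order Arithmetic}.
\newblock Springer, 1993.

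\bibitem{LS86}
J.~Lambek and P.~J. Scott.
\newblock {\em Introduction to Higher Order Categorical Logic}.
\newblock Cambridge University Press, 1986.

\bibitem{MS}
M.~E. Maietti and P.~Sabelli.
\newblock Equiconsistency of the Minimalist Foundation with its classical version.
\newblock arXiv preprint, July 2024.

\bibitem{OvdB24}
D.~Otten and B.~van den Berg.
\newblock Conservativity of type theory over higher-order arithmetic.
\newblock In {\em Computer Science Logic (CSL 2024)}, LIPIcs 288, 2024.

\bibitem{SG96}
M.~Stefanova and H.~Geuvers.
\newblock A simple model construction for the Calculus of Constructions.
\newblock In {\em Types for Proofs and Programs (TYPES '95)}, Lecture Notes in Computer Science 1158. Springer, 1996.

\bibitem{Tak95}
M.~Takahashi.
\newblock Parallel reductions in $\lambda$-calculus.
\newblock {\em Information and Computation}, 118(1):120--127, 1995.

\bibitem{TvD88}
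A.~S. Troelstra and D.~van Dalen.
\newblock {\em Constructivism in Mathematics}, volumes I and II.
\newblock North-Holland, 1988.

\end{thebibliography}

\end{document}
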